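\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\obs}{\mathrm{obs}}
\newcommand{\bP}{\bar\Phi}
\newcommand{\VN}{\widehat V(\mathrm{Neyman})}
\newcommand{\VF}{\widehat V(\mathrm{Fisher})}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A\arabic{lemma}}

\title{\bf Randomization Alone Justifies Neyman's Inference,\\ Up to a Few Units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fisher's randomization test is exact for all potential outcomes, but it addresses the hypothesis that no unit is affected. Neyman's interval addresses the average causal effect, but its coverage is asymptotic and rests on conditions that the data cannot confirm. We show that the advantages of both are available if a fixed number $k$ of units is exempted from the average, and we find the sharp threshold for $k$. Below the threshold, every valid interval is unbounded with positive probability in every population. Above it, Neyman's interval, widened by a constant times the largest absolute observed outcome over the sample size, covers the average effect of all but the $k$ most extreme units. This holds at every sample size and for arbitrary real potential outcomes. Under the usual regularity conditions, the widening and the exemption are both asymptotically negligible. With equal arms and $95\%$ confidence, the threshold is four units. The result extends to stratified, matched-pair and factorial experiments, and to the sharp variance bound. For balanced experiments we also prove that Fisher's null is least favorable, up to a few units, for every difference-in-means test with a sublinear critical value, including Neyman's own. This gives a simple test with small constants for which the paradox of Ding (2017) cannot occur.
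\end{abstract}

\section{Introduction}

Randomization-based causal inference has two classical forms. Fisher (1935) tested the hypothesis of no effect on any unit, with an error guarantee that follows from the design alone. Neyman (1923) estimated the average causal effect, and his interval relies on a Normal approximation. Ding (2017) compared the two and found a paradox: Neyman's test often rejects when Fisher's does not, although Fisher's null implies Neyman's. Loh, Richardson and Robins (2017) stressed in reply that Neyman's test need not hold its level in finite samples. Behind this exchange is a basic question. What does randomization, with no further assumption, allow us to say about an average effect?

Taken literally, the answer is almost nothing. One unobserved potential outcome can move the average anywhere, as in the theorem of Bahadur and Savage (1956); see Ding (2025) for a design-based discussion. The literature has responded in three ways.

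The first is asymptotic. Studentized and prepivoted randomization tests are exact under Fisher's null and valid in large samples under Neyman's, given moment conditions (Wu and Ding, 2021; Cohen and Fogarty, 2022). The second restricts the outcomes. Binary outcomes admit exact intervals (Rigdon and Hudgens, 2015; Li and Ding, 2016). Sudijono, Dobriban and Tchetgen Tchetgen (2026) proved that Fisher's test is valid for Neyman's null in the standard balanced designs with binary outcomes, and they asked for powerful, tractable tests for bounded outcomes. When a bound is known, concentration inequalities give finite-sample intervals (Sandoval et al., 2026; Freidling, 2026). These remain longer than the Wald interval in the limit, by about $39\%$ for Freidling's Bernstein interval at the $95\%$ level. The third response gives up the average and makes exact statements about the maximum or the quantiles of the individual effects (Caughey et al., 2023).

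We keep the average, put no restriction on the outcomes, and require validity at every sample size. The only concession is that $k$ units, whose identities are unknown, may be left out of the estimand. Our main result is a dichotomy. If $k$ is below an explicit threshold, bounded intervals do not exist. If $k$ is above it, there is a valid interval that asymptotically coincides with Neyman's. The threshold stays bounded as the experiment grows. To our knowledge, this is the first finite-sample inference for an average effect that needs no condition on the outcomes and loses no first-order precision.

Two results for independent sampling are close in spirit. Romano and Wolf (2000) combined finite-sample validity with asymptotic efficiency for a mean with known bounded support. He (2026) showed that the existence of bounded intervals for a parameter, such as a trimmed mean, is governed by the chance that the sample misses a fraction of the population equal to the breakdown point. Our Theorem \ref{t:low} is the randomization counterpart of that principle. The substance of our dichotomy is that full precision is already attained at the threshold.

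Section \ref{s:setup} sets up the problem. Section \ref{s:main} treats completely randomized experiments, and Section \ref{s:other} treats other designs. Section \ref{s:ext} covers the sharp variance bound and returns to the paradox. Section \ref{s:ill} gives numerical values, and Section \ref{s:disc} concludes. All proofs are in the Supplementary Material.

\section{Randomized Experiments and Exceptional Units}\label{s:setup}

\subsection{Potential Outcomes and the Classical Procedures}

Unit $i=1,\dots,N$ has fixed real potential outcomes $Y_i(1),Y_i(0)$ and effect $\tau_i=Y_i(1)-Y_i(0)$. We call the array of potential outcomes a \emph{table}, and write $\tau$ for the mean of the $\tau_i$. A completely randomized experiment treats a uniformly chosen set of $N_1\ge2$ units and leaves $N_0=N-N_1\ge 2$ as controls. We observe the treatment indicators $T_i$ and the outcomes $Y_i^{\obs}=Y_i(T_i)$.

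Let $\widehat\tau$ be the difference in sample means. Let $s_1^2,s_0^2$ be the sample variances within the arms, and $s^2$ the sample variance of all $N$ observed outcomes. The two classical variance estimators are
$$
\VN=\frac{s_1^2}{N_1}+\frac{s_0^2}{N_0},\qquad \VF=\frac{Ns^2}{N_1N_0}.
$$
The second is the variance used by the Fisher Randomization Test (FRT) based on $\widehat\tau$. We write $\Phi$ and $\phi$ for the standard Normal distribution function and density, and $\bP=1-\Phi$.

Define the weighted outcomes and their maxima by
$$
X_i(1)=\frac{N}{N_1}Y_i(1),\qquad X_i(0)=-\frac{N}{N_0}Y_i(0),\qquad r_i=\max_t|X_i(t)|,\qquad M=\max_i|X_i(T_i)|.
$$
Then $\widehat\tau=N^{-1}\sum_iX_i(T_i)$ and $\tau_i=E\{X_i(T_i)\}$. The statistic $M$ is observed, whereas the $r_i$ are not. Any prespecified baseline value may first be subtracted from both outcomes of a unit.

\subsection{Average Effects With $k$ Exceptions}

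Fix an integer $0\le k<N$. Let $\tau_k^-$ and $\tau_k^+$ be the smallest and largest average effects over subsets of $N-k$ units. Let $\tau_{[k]}$ be the average effect after removing the $k$ units with the largest $r_i$, with ties broken by label. Both $\tau$ and $\tau_{[k]}$ lie in $[\tau_k^-,\tau_k^+]$. These quantities depend on the table but not on the assignment, and no observation will be discarded in estimating them.

A confidence set is \emph{$k$-valid} at level $1-\alpha$ if, for every table, it meets $[\tau_k^-,\tau_k^+]$ with probability at least $1-\alpha$. Covering the specific estimand $\tau_{[k]}$ is a stronger property. We prove impossibility for the weaker property and attain the stronger one.

The corresponding one-sided hypothesis is
$$
H(k):\ \tau_k^+\le0 .
$$
Rejecting it means that some $N-k$ of the units benefit on average. The hypothesis $H(0)$ is Neyman's one-sided null, and $H(N-1)$ is the bounded null of Caughey et al.\ (2023). Every $H(k)$ contains Fisher's null.

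\section{A Sharp Threshold for Neymanian Inference}\label{s:main}

\subsection{Initial Examples}

Neyman's interval can fail in two different ways. Take $N_1=N_0$ in both examples.

\begin{example}[A hidden unit]
Let $Y_i(0)=0$ for all $i$, $Y_i(1)=1$ for $i\ge2$, and $Y_1(1)=1-N$. Then $\tau=0$. With probability $1/2$, unit 1 is a control, $\widehat\tau=1$ and $\VN=0$. The data then give no sign of trouble.
\end{example}

\begin{example}[A few visible units]\label{e:vis}
Let Fisher's null hold, with four outcomes equal to 1 and the rest equal to 0. With probability tending to $1/8$, the four units fall in the same arm. Then $|\widehat\tau|=8/N$, while $1.96\,\VN^{1/2}\sim7.84/N$. Exempting units does not help here, because all effects are zero. Since $M=2$, the interval must be widened by an amount of order $M/N$.
\end{example}

We will show that exempting a few units and widening by order $M/N$ are together enough for every table.

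\subsection{The Threshold}

The relevant feature of the design is the largest probability with which $k+1$ specified potential outcomes, belonging to different units, all go unobserved:
\begin{equation}\label{e:rho}
\rho_k=\max_{|A|=k+1}\ \max_{(t_i)_{i\in A}}\ \pr(T_i\ne t_i\text{ for all }i\in A).
\end{equation}
Under complete randomization, $\rho_k=\max_j (N_1)_j(N_0)_{k+1-j}/(N)_{k+1}$, where $(n)_j$ is the falling factorial.

\begin{theorem}\label{t:low}
Suppose $\rho_k>\alpha$. Under every table, every $k$-valid interval at level $1-\alpha$ is unbounded with probability at least $1-\alpha/\rho_k$, and every level-$\alpha$ test of $H(k)$ has power at most $\alpha/\rho_k$. If instead $\rho_k\le\alpha$, then $[-M,M]$ covers $\tau_{[k]}$ with probability at least $1-\alpha$ under every table.
\end{theorem}

The interval $[-M,M]$ does not shrink as $N$ grows. One might expect that a shrinking interval needs more exceptions, or that the probability $\rho_k$ must be deducted from $\alpha$. Our main theorem shows that neither is necessary.

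\begin{theorem}\label{t:main}
Let $\rho_k<\alpha\le1/2$, $z=\Phi^{-1}(1-\alpha/2)$, and
$$
C=\frac{90(1+z)(k+1)}{\alpha\sqrt{\alpha-\rho_k}}.
$$
For every table of real potential outcomes,
\begin{equation}\label{e:main}
\pr\left\{|\widehat\tau-\tau_{[k]}|\le z\sqrt{\VN}+\frac{CM}{N}\right\}\ge1-\alpha .
\end{equation}
\end{theorem}

The multiplier $z$ is exactly Neyman's. The idea of the proof is that the two failures cannot both be serious. Let $b$ be the $(k+1)$st largest $r_i$. With probability at least $1-\rho_k$, we have $M\ge b$. If $b$ is large relative to the sampling error, the margin then makes an error very unlikely, and the budget $\alpha$ is spent on the hidden units. If $b$ is small, hidden units do little harm. The Normal approximation then errs by an amount proportional to $b$, which the margin repays whenever $M\ge b$.

\subsection{Asymptotic Evaluation}

\begin{theorem}\label{t:asy}
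Fix $k$ and $\alpha\le 1/2$. Consider a sequence of experiments with $\limsup\rho_k<\alpha$ and
\begin{equation}\label{e:lind}
\frac{\max_ir_i}{N\sqrt{\var(\widehat\tau)}}\longrightarrow0 .
\end{equation}
Then the length of the interval in \eqref{e:main}, divided by that of Neyman's interval, tends to one in probability. Moreover, $\tau_k^+-\tau_k^-=o\{\sqrt{\var(\widehat\tau)}\}$.
\end{theorem}

Condition \eqref{e:lind} holds, for instance, if $N_1/N$ stays away from 0 and 1, the potential outcomes have bounded fourth moments, and $N\var(\widehat\tau)$ stays away from zero. It plays no part in validity. When it holds, the distinction between $\tau_{[k]}$ and $\tau$ disappears on the scale of the standard error.

The leading term cannot be shortened uniformly. Under constant effects $\tau_k^\pm=\tau$, so averaging over Normal control outcomes turns any $k$-valid interval into a confidence interval for the Normal two-sample problem. There the usual interval is minimax for expected length (cf.\ Wolfowitz, 1950).

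For equal arms, $\rho_4=N(N-2)/\{32(N-1)(N-3)\}$ and $\rho_3=2\rho_4>1/16$. Since $\rho_4\le 3/70$ for $N\ge8$, Theorems \ref{t:low}--\ref{t:asy} give the following.

\begin{corollary}
Let $N_1=N_0\ge4$ and $\alpha=0.05$. With three exceptions, no valid interval is always bounded. With four exceptions, \eqref{e:main} is valid for all tables, and it is asymptotically equivalent to Neyman's interval under \eqref{e:lind}.
\end{corollary}

\subsection{Comparison With Fisher's Null in Balanced Experiments}

The constant $C$ is far too large for routine use. Balanced experiments admit a different argument, which gives small constants and also describes Neyman's test without any modification.

Put $Z_i=2T_i-1$. Consider a test that rejects when
\begin{equation}\label{e:q}
\bm Z\cdot\bm Y^{\obs}>q(\bm Y^{\obs}),
\end{equation}
where $q:\mathbb R^N\to\mathbb R$ is sublinear, that is, convex and positively homogeneous. When $N_1=N_0$, the left side is $N\widehat\tau/2$.

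\begin{theorem}\label{t:lf}
Suppose $q(\bm y)\le\kappa|\bm y|_2+\lambda|\bm y|_\infty$ with $\kappa,\lambda\ge0$, and let $1\le k<N$ satisfy $k\ge\kappa\sqrt k+\lambda$. For every table in $H(k)$ there is a table satisfying Fisher's null such that every assignment at which \eqref{e:q} rejects under the first table is also rejected under the second. Hence, for any two-arm design, the test has the same size under $H(k)$ as under Fisher's null.
\end{theorem}

With equal arms, Neyman's test has the form \eqref{e:q}.

\begin{corollary}\label{c:ney}
If $N_1=N_0$, $c\ge\sqrt2$ and $c^2\le k<N$, then
$$
\sup_{\text{all tables}}\pr\Big\{\widehat\tau-c\sqrt{\VN}>\tau_k^+\Big\}
=\sup_{\text{Fisher's null}}\pr\Big\{\widehat\tau>c\sqrt{\VN}\Big\}.
$$
\end{corollary}

At $c=1.96$, therefore, arbitrary heterogeneity of effects adds nothing to the worst-case one-sided error of Neyman's procedure, once four units are exempted. What remains is the error of the Normal approximation under Fisher's null, as in Example \ref{e:vis}. A small correction removes it. Let $R$ be the range of the observed outcomes. Let $\widehat V_\delta$ and $R_\delta$ denote $\VF$ and $R$ computed from $Y_i^{\obs}-\delta T_i$.

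\begin{theorem}\label{t:prac}
Let $N_1=N_0$, $z>0$ and $\alpha_z=\bP(z)+2/(Nz^4)$. Suppose $1\le k<N$ and $k\ge z\sqrt{kN/(N-1)}+3$. The test that rejects when
\begin{equation}\label{e:prac}
\widehat\tau>z\sqrt{\VF}+\frac{3R}{N}
\end{equation}
has level $\alpha_z$ for $H(k)$, and the set $\{\delta:|\widehat\tau-\delta|\le z\widehat V_\delta^{1/2}+3R_\delta/N\}$ is $k$-valid at level $1-2\alpha_z$. If $\eta=z/\sqrt{N-1}+3/N<1$, this set is an interval that extends at most
$$
\Big\{z\sqrt{\VN}+6M/N\Big\}\Big/(1-\eta)
$$
on each side of $\widehat\tau$.
\end{theorem}

For $N\ge56$, the choice $z=2$ and $k=10$ gives $95\%$ confidence. If $z$ is chosen so that $2\alpha_z=\alpha$, the interval is asymptotically no longer than Neyman's under \eqref{e:lind}.

\section{The Threshold in Other Experiments}\label{s:other}

\subsection{Stratified and Factorial Experiments}

Partition the units into strata, and completely randomize each stratum, independently of the others, among several arms. Stratum $h$ has $n_h$ units, of which $n_{ht}\ge1$ receive arm $t$. Let $\tau_i=\sum_tg_tY_i(t)$ for a contrast with nonzero coefficients. This includes every factorial effect of a $2^K$ design (Dasgupta, Pillai and Rubin, 2015). For unit $i$ in stratum $h$, put
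$$
X_i(t)=g_tY_i(t)\,n_h/n_{ht}.
$$
Define $\widehat\tau$, $r_i$, $M$, the estimands and $\rho_k$ from these quantities exactly as before.

If all $n_{ht}\ge2$, let $s_{ht}^2$ be the sample variance of the outcomes in cell $(h,t)$, and set
\begin{equation}\label{e:strat}
\VN=\sum_h\frac{n_h^2}{N^2}\sum_t\frac{g_t^2s_{ht}^2}{n_{ht}}.
\end{equation}
For $n\ge2$ matched pairs with treated-minus-control differences $D_h$, set (Imai, 2008)
\begin{equation}\label{e:pair}
\VN=\frac1{n(n-1)}\sum_h(D_h-\widehat\tau)^2 .
\end{equation}

\begin{theorem}\label{t:gen}
Theorems \ref{t:low}, \ref{t:main} and \ref{t:asy} hold, with the same constant $C$, for stratified and factorial experiments with \eqref{e:strat}, and for matched-pair experiments with \eqref{e:pair}.
\end{theorem}

The numbers of strata and arms are unrestricted. They affect $C$ only through $k$ and $\rho_k$.

\subsection{Explicit Tests for Matched Pairs}

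Here it is natural to count exceptions in pairs. Let $H^{\rm pair}(k)$ state that every set of $n-k$ pairs has nonpositive average effect, where $1\le k<n$.

\begin{corollary}\label{c:pair}
(a) If $z\ge0$ and $k\ge z\sqrt k+3/2$, the test that rejects when
$$
\sum_hD_h>z\Big(\sum_hD_h^2\Big)^{1/2}+\tfrac32\max_h|D_h|
$$
has level $\bP(z)$ for $H^{\rm pair}(k)$. For $z=1.96$ one may take $k=7$.

(b) If $c\ge1$ and $k\ge c^2$, the ordinary paired test $\widehat\tau>c\,\VN^{1/2}$ has size at most $3.18\,\bP\{c\sqrt{n/(n-1+c^2)}\}$ under $H^{\rm pair}(k)$.
\end{corollary}

Efron (1969) studied Student's statistic when every observation is symmetric about zero, which here is the case under Fisher's null. Part (b) carries the resulting worst-case guarantee over to heterogeneous effects.

\section{Improvements and Extensions}\label{s:ext}

\subsection{The Sharp Variance Bound}

Aronow, Green and Lee (2014) shortened Neyman's interval by maximizing the variance over all couplings of the two outcome distributions. For a two-arm completely randomized experiment, let $\widehat q_t$ be the empirical quantile function of arm $t$, and let $U$ be uniform on $(0,1)$. The plug-in form of their estimator is
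$$
\widehat V(\mathrm{sharp})=\frac1{N-1}\var_U\Big\{\sqrt{N_0/N_1}\,\widehat q_1(U)+\sqrt{N_1/N_0}\,\widehat q_0(U)\Big\}.
$$

\begin{theorem}\label{t:agl}
Theorems \ref{t:main} and \ref{t:asy} hold, with the same $C$, when $\widehat V(\mathrm{sharp})$ replaces $\VN$ throughout.
\end{theorem}

\subsection{The FRT and the Paradox}

Suppose that \eqref{e:prac} rejects. Every reassignment that is at least as extreme as the observed one would then also reject, and under Fisher's null such reassignments have total probability at most $\alpha_z$. Thus the one-sided FRT based on $\widehat\tau$ has $p$-value at most $\alpha_z$. In the same way, if the interval \eqref{e:main} excludes zero, the FRT with statistic $|\widehat\tau|-z\VN^{1/2}-CM/N$ has $p$-value at most $\alpha$. For these procedures, a rejection of the weaker hypothesis always comes with a rejection of Fisher's null, as logic requires.

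\subsection{Known Bounds}

If the individual effects are known to lie in an interval of length $B$, then $|\tau_k^\pm-\tau|\le kB/N$. Widening any $k$-valid interval by this amount gives a finite-sample interval for $\tau$ itself. In particular, \eqref{e:prac} yields a tractable test for bounded outcomes, as requested by Sudijono, Dobriban and Tchetgen Tchetgen (2026). The bound is needed only to account for the $k$ exceptional units.

\section{Illustrations}\label{s:ill}

The table lists the smallest $k$ with $\rho_k<\alpha$ for large $N$. For a completely randomized experiment whose smallest arm has fraction $p$, $\rho_k\to(1-p)^{k+1}$. For matched pairs, $\rho_k=2^{-\lceil(k+1)/2\rceil}$, with $k$ counted in units.

\begin{center}
\begin{tabular}{lccc}
\hline
Design & $\alpha=0.10$ & $\alpha=0.05$ & $\alpha=0.01$\\
\hline
Two arms, $1:1$ & 3 & 4 & 6\\
Two arms, $2:1$ & 5 & 7 & 11\\
Two arms, $9:1$ & 21 & 28 & 43\\
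Matched pairs & 6 & 8 & 12\\
Balanced $2^2$ factorial & 8 & 10 & 16\\
\hline
\end{tabular}
\end{center}

To gauge the correction in \eqref{e:prac}, take $z=2$ and suppose that the observed range is eight standard deviations. The term $3R/N$ then increases the critical value by the fraction $6/\sqrt N$. This is $19\%$ for $N=10^3$, $6\%$ for $N=10^4$, and $0.6\%$ for $N=10^6$.

\section{Discussion}\label{s:disc}

The regularity conditions behind Neyman's interval do two jobs. They justify a Normal approximation, and they rule out extreme unobserved outcomes. Our results show that the first job can be done by the data, at a cost of order $M/N$. The second cannot, but it concerns only a bounded number of units, and the design determines that number.

Three limitations should be kept in mind. First, the exceptional units may matter, for example when rare catastrophic outcomes are the main concern. Theorem \ref{t:low} shows that no method avoids this without outside information. Second, for equal arms and $95\%$ confidence our constant $C$ is about $2\times10^5$. Theorem \ref{t:main} therefore settles what is possible, while Theorem \ref{t:prac} and Corollary \ref{c:pair} are the results to use in practice, with a few more exceptions. We have not obtained small constants for unbalanced or multi-arm designs. Third, in the boundary case $\rho_k=\alpha$ we have shown only that a bounded interval exists.

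\appendix
\renewcommand{\thesection}{A\arabic{section}}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}
\bigskip
\begin{center}{\large\bf Supplementary Material}\end{center}

\section{Lemmas}

We work in the general setting of Section \ref{s:other}. In stratum $h$, create $n_h$ slots, of which $n_{ht}$ carry arm $t$. Let $\pi$ be a uniformly random bijection from slots to units that respects the strata. A slot $j$ carrying arm $t$ records $x_j=X_{\pi(j)}(t)$. Put
$$
S=\sum_jx_j=N\widehat\tau,\qquad W=S-E(S),\qquad\sigma^2=\var(W).
$$
Let $\widehat s=\|\bm x\|$, where $\|\cdot\|$ is a fixed seminorm with $\|\bm x\|\le2|\bm x|_2$. We call $\widehat s$ \emph{proper} if
\begin{equation}\label{e:proper}
E(\widehat s)\ge\sigma-10b\quad\text{for every table with }\max_ir_i\le b .
\end{equation}

For slots $i,j$ in the same stratum, let $\Delta_{ij}f=f(\pi\circ(ij))-f(\pi)$. For a function $F(\pi,i,j)$, define
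$$
\Lambda[F]=\frac12\sum_h\frac1{n_h}\sum_{i<j\in h}E\{F(\pi,i,j)\},\qquad\mathcal E(f)=\Lambda[(\Delta f)^2].
$$
Also put $\Gamma=\frac12\sum_hn_h^{-1}\sum_{i<j\in h}(\Delta_{ij}W)^2$. We use the Poincar\'e inequality
$$
\var(f)\le\mathcal E(f).
$$
For one stratum it says that the generator $n^{-1}\sum_{i<j}\Delta_{ij}$ has spectral gap one (Diaconis and Shahshahani, 1981). It extends to independent strata by tensorization.

\begin{lemma}\label{l:en}
Suppose $\max_ir_i\le b$. Then $|\Delta W|\le4b$, and $E(Wf)=\Lambda[\Delta W\Delta f]$ for every $f$. Moreover,
$$
E(\Gamma)=\sigma^2,\qquad\mathcal E(\widehat s)\le32b^2,\qquad\var(\Gamma)\le32b^2\sigma^2 .
$$
\end{lemma}

\begin{proof}
A transposition changes two entries of $\bm x$, each by at most $2b$. Direct summation gives $\sum_hn_h^{-1}\sum_{i<j}\Delta_{ij}W=-W$. Because $\pi$ and $\pi\circ(ij)$ are exchangeable, the stated identity follows, and $f=W$ gives $E(\Gamma)=\sigma^2$. Exchangeability also gives
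\begin{equation}\label{e:oneside}
\mathcal E(f)=\sum_h\frac1{n_h}\sum_{i<j\in h}E\{(\Delta_{ij}f)_-^2\}.
\end{equation}

Let $\bm u$ be a subgradient of the seminorm at $\bm x$, so that $|\bm u|_2\le2$. By convexity, $(\Delta_{ij}\widehat s)_-\le2b(|u_i|+|u_j|)$. Its square is at most $8b^2(u_i^2+u_j^2)$, so \eqref{e:oneside} gives $\mathcal E(\widehat s)\le8b^2E|\bm u|_2^2\le32b^2$.

Transposing $l$ and $m$ in stratum $h$ changes only those terms of $\Gamma$ for which $\{i,j\}$ meets $\{l,m\}$. Write $\sum'$ for the sum over these pairs, of which there are fewer than $2n_h$. Then
$$
(\Delta_{lm}\Gamma)_-\le\frac{2b}{n_h}\sum\nolimits'|\Delta_{ij}W|,
\qquad
(\Delta_{lm}\Gamma)_-^2\le\frac{8b^2}{n_h}\sum\nolimits'(\Delta_{ij}W)^2 .
$$
Each pair $\{i,j\}$ meets fewer than $2n_h$ pairs $\{l,m\}$. Hence \eqref{e:oneside} gives $\mathcal E(\Gamma)\le32b^2E(\Gamma)$, and the Poincar\'e inequality completes the proof.
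\end{proof}

The next lemma applies Stein's method of exchangeable pairs (see Chen, Goldstein and Shao, 2011), treating the standard error as a perturbation. For linear stratified permutation statistics, see Tian, Yang and Ding (2025).

\begin{lemma}\label{l:be}
Suppose $\max_ir_i\le b$, $\sigma>0$ and $z\ge0$. For every real $y$ and either sign,
$$
\pr\{\pm W-z(\widehat s-E\widehat s)>\sigma y+4b\}\le\bP(y)+(15+10z)b/\sigma .
$$
\end{lemma}

\begin{proof}
It suffices to treat the plus sign with $\sigma=1$. We may assume $b<1/15$ and $zb<1/10$, since otherwise the bound is trivial. Put $D=-z(\widehat s-E\widehat s)$ and $U=W+D$. By Lemma \ref{l:en}, $E(D^2)\le\mathcal E(D)\le32z^2b^2$.

Let $f$ be the bounded solution of $f'(u)-uf(u)=1(u\le y)-\Phi(y)$. It satisfies $0<f\le0.63$, $|f'|\le1$, $\Phi(y)-1\le uf(u)\le\Phi(y)$, and
$$
|(u+t)f(u+t)-uf(u)|\le(|u|+0.63)|t|
$$
(Chen, Goldstein and Shao, 2011, Lemma 2.3; the bounds on $uf(u)$ follow from its monotonicity and its limits). Lemma \ref{l:en} and the Cauchy--Schwarz inequality give
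\begin{align*}
E\{Uf(U)\}&=\Lambda[\Delta W\{f(U+\Delta W+\Delta D)-f(U)\}]+E\{Df(U)\}\\
&\le\Lambda\Big[\Delta W\int_0^{\Delta W}f'(U+t)\,dt\Big]+1.63\sqrt{32}\,zb .
\end{align*}
Define $\ell(u)=uf(u)+1(u\le y+4b)-\Phi(y)$, so that $|\ell|\le1$. For $|t|\le4b$ we have $f'(U+t)\le\ell(U)+4b(|U|+0.63)$. The $\Lambda$ term is therefore at most
$$
E\{\Gamma\ell(U)\}+4b\{E(\Gamma|U|)+0.63\}\le E\{\ell(U)\}+\sqrt{32}\,b+4b\{E(\Gamma|U|)+0.63\}.
$$
Also $E(\Gamma|U|)\le(1+32b^2)^{1/2}(1+\sqrt{32}\,zb)\le1.68$. Cancelling $E\{Uf(U)\}$ leaves
$$
\Phi(y)-\pr(U\le y+4b)\le(15+10z)b .\qedhere
$$
\end{proof}

\begin{lemma}\label{l:proper}
For each of \eqref{e:strat}, \eqref{e:pair} and $\widehat V(\mathrm{sharp})$, the quantity $\widehat s=N\widehat V^{1/2}$ is a seminorm of $\bm x$, is at most $2|\bm x|_2$, and is proper.
\end{lemma}

\begin{proof}
For \eqref{e:strat}, $\widehat s^2$ is the sum over cells of $n_{ht}/(n_{ht}-1)$ times the centered sum of squares of $\bm x$ in the cell. For \eqref{e:pair}, it is $n/(n-1)$ times the centered sum of squares of the pair totals of $\bm x$. In both cases $\widehat s$ is a seminorm bounded by $2|\bm x|_2$. The classical conservativeness of these estimators is the statement $E(\widehat s^2)\ge\sigma^2$ (Neyman, 1923; Imai, 2008; Li and Ding, 2017). By Lemma \ref{l:en},
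$$
E(\widehat s)\ge\{E(\widehat s^2)\}^{1/2}-\var(\widehat s)^{1/2}\ge\sigma-\sqrt{32}\,b .
$$

For the sharp estimator, put $p_t=N_t/N$, $c=N\{p_1p_0/(N-1)\}^{1/2}$, $\xi(1)=X(1)$ and $\xi(0)=-X(0)$. Let $Q_t$ and $\widehat Q_t$ be the population and sample quantile functions of $\xi(t)$, viewed as random variables on $(0,1)$. Then $\widehat s=c\,\mathrm{sd}(\widehat Q_1+\widehat Q_0)$.

The monotone coupling maximizes covariance. So $\widehat s/c$ is the maximum of $\mathrm{sd}(x_j-x_l)$ over couplings of a uniform treated slot $j$ with a uniform control slot $l$. It is thus a seminorm, and
$$
\widehat s\le c(N_1^{-1}+N_0^{-1})^{1/2}|\bm x|_2=\{N/(N-1)\}^{1/2}|\bm x|_2 .
$$
Likewise, $\sigma$ is $c$ times the population standard deviation of $\xi(1)+\xi(0)$, with divisor $N$. Hence $\sigma\le c\omega$, where $\omega=\mathrm{sd}(Q_1+Q_0)$. We may assume $\omega>0$.

Let $\psi$ be $Q_1+Q_0$, centered and divided by $\omega$. It is nondecreasing, with total increase at most $4b/\omega$. We have $\widehat s\ge c\int(\widehat Q_1+\widehat Q_0)\psi$, and the sample means are unbiased. Therefore
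\begin{equation}\label{e:bias}
c\omega-E(\widehat s)\le c\sum_t\int E\Big\{\int_u^1(Q_t-\widehat Q_t)\Big\}\,d\psi(u).
\end{equation}

Fix $t$, center $\xi=\xi(t)$ at its population mean, and write $P$ and $\widehat P$ for population and sample averages. The formula $\int_u^1Q_t=\min_y\{(1-u)y+P(\xi-y)_+\}$ shows that the inner integral in \eqref{e:bias} is at most $\sup_y(P-\widehat P)(\xi-y)_+$. The function $(\xi-y)_+$ equals $\xi_+-\min(\xi_+,y)$ for $y\ge0$, and $\xi_++|y|-\min(\xi_-,|y|)$ for $y<0$. The inner expectation is therefore at most $E\max(A_+,A_-)$, where
$$
A_\pm=\sup_{y\ge0}(\widehat P-P)\min(\xi_\pm,y).
$$

Order the units by increasing $\xi_\pm$. The weights $\min(1,y/\xi_{i,\pm})$, taken as one when $\xi_{i,\pm}=0$, are nonincreasing and lie in $[0,1]$. By summation by parts, $A_\pm$ is at most the positive part of the largest partial sum of the variables $\{1(T_i=t)-p_t\}\xi_{i,\pm}/N_t$. These are negatively associated (Joag-Dev and Proschan, 1983). For such variables, the mean of a nondecreasing convex function of the largest partial sum is at most its value for independent variables with the same marginals (Shao, 2000, Theorem 1). Doob's inequality now gives
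$$
E(A_+^2+A_-^2)\le4(1-p_t)\var(Q_t)/N_t\le4(1-p_t)\omega^2/N_t .
$$
So \eqref{e:bias} is at most $8bc\sum_t\{(1-p_t)/N_t\}^{1/2}=8b\{N/(N-1)\}^{1/2}\le10b$, because $N\ge4$.
\end{proof}

The next lemma is a weighted, one-sided analogue of Tusn\'ady's inequality (Bretagnolle and Massart, 1989). Its proof adds a shift to the induction of Bobkov, G\"otze and Houdr\'e (2001).

\begin{lemma}\label{l:rad}
For independent fair signs $\epsilon_i$, a vector $\bm a\ne0$ and $x\ge0$,
$$
\pr\Big(\sum_i\epsilon_ia_i>x+\tfrac32|\bm a|_\infty\Big)\le\bP(x/|\bm a|_2).
$$
\end{lemma}

\begin{proof}
For $0\le a<1$, put $\theta=(1-a^2)^{1/2}$ and
$$
d(a)=-\log(1-a^2)-a\,\mathrm{artanh}\,a=\sum_{m\ge2}\frac{(m-1)a^{2m}}{m(2m-1)}\le\frac{a^4}{6\theta^2}.
$$
We first show that, with $y=x+d(a)$,
\begin{equation}\label{e:two}
\bP\{(y-a)/\theta\}+\bP\{(y+a)/\theta\}\le2\bP(x).
\end{equation}
Equality holds at $a=0$. The derivative of the left side with respect to $a$ is
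$$
\frac{\phi\{(y-a)/\theta\}+\phi\{(y+a)/\theta\}}{\theta^3}\,\{\tanh w-\theta^2w-\theta^2d'(a)\},\qquad w=\frac{ya}{\theta^2}\ge0 .
$$
It is nonpositive, because $\max_{w\ge0}(\tanh w-\theta^2w)=a-\theta^2\,\mathrm{artanh}\,a=\theta^2d'(a)$. This proves \eqref{e:two}.

We may take $a_1\ge a_2\ge\dots>0$. Let $S_j=\sum_{i\le j}\epsilon_ia_i$ and $v_j=\sum_{i\le j}a_i^2$. Define $c_1=a_1$ and $c_j=c_{j-1}+\sqrt{v_j}\,d(a_j/\sqrt{v_j})$. We claim that
$$
\pr(S_j>x+c_j)\le\bP(x/\sqrt{v_j})\qquad(x\ge0).
$$
This is clear for $j=1$. If it holds for $j-1$, it also holds there for $-a_1\le x<0$, since the left side is then at most $1/2$. Conditioning on $\epsilon_j$ and applying \eqref{e:two} proves it for $j$.

Finally, $v_j\le2v_{j-1}$ gives
$$
c_j-c_{j-1}\le\frac{a_1^2(v_j-v_{j-1})}{6v_{j-1}\sqrt{v_j}}\le\frac{1+\sqrt2}{6}\,a_1^2\,(v_{j-1}^{-1/2}-v_j^{-1/2}).
$$
Summing yields $c_j\le\{1+(1+\sqrt2)/6\}a_1<3a_1/2$.
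\end{proof}

\begin{lemma}\label{l:bal}
Let $N\ge4$ be even and let $\bm Z$ be uniform on the sign vectors with sum zero. For $\bm y\in\mathbb R^N$, put $\sigma_y^2=N\sum_i(y_i-\bar y)^2/(N-1)$. For $z>0$,
$$
\pr\{\bm Z\cdot\bm y>z\sigma_y+\tfrac32\,\mathrm{range}(\bm y)\}\le\bP(z)+2/(Nz^4).
$$
\end{lemma}

\begin{proof}
Constant $\bm y$ is trivial, so normalize to $\bar y=0$ and $|\bm y|_2=1$. Generate $\bm Z$ by pairing the units uniformly at random and tossing a fair coin in each pair. Let $v$ be the sum of $(y_i-y_j)^2$ over the pairs. By Lemma \ref{l:rad}, the probability is at most $E\{\psi(v)\}$, where $\psi(v)=\bP(x/\sqrt v)$, $x=z\sigma_y$ and $\psi(0)=0$.

Put $m_4=\sum_iy_i^4\ge1/N$. A given pair occurs with probability $1/(N-1)$, and two given disjoint pairs occur with probability $1/\{(N-1)(N-3)\}$. The sum of $y_iy_jy_ly_m$ over ordered distinct indices is $3-6m_4$. It follows that $E(v)=\sigma_y^2$ and
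$$
\var(v)=\frac{2(1-m_4)}{N-1}+\frac{3-6m_4}{(N-1)(N-3)}-\frac1{(N-1)^2}
\le\frac{2(N-2)^2}{(N-1)^2(N-3)}\le\frac{2\sigma_y^4}N .
$$
With $u=x/\sqrt v$, we have $\psi''(v)=u^5(u^2-3)\phi(u)/(4x^4)$. The numerator is largest at $u^2=5+\sqrt{10}$, where it is less than 7. Taylor's theorem gives $E\{\psi(v)\}\le\bP(z)+\var(v)/x^4$, as required.
\end{proof}

\section{Proofs of the Theorems}

We prove Theorems \ref{t:low}--\ref{t:asy} in the general setting, for any proper $\widehat s$. By Lemma \ref{l:proper}, this also proves Theorems \ref{t:gen} and \ref{t:agl}.

Label the units so that $r_1\ge\dots\ge r_N$. Put $b=r_{k+1}$, and let $t_i$ be an arm attaining $r_i$. Let $\mathcal H$ be the event that $T_i\ne t_i$ for all $i\le k+1$. Then
\begin{equation}\label{e:hide}
\pr(\mathcal H)\le\rho_k,\qquad M\ge b\text{ outside }\mathcal H,\qquad|\tau_{[k]}|\le b .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:low}]
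The last assertion follows from \eqref{e:hide}.

For the others, fix a table, and let $F$ be an event attaining the maximum in \eqref{e:rho}. Change the $k+1$ potential outcomes that are unobserved on $F$ so that the effects of those units tend to $-\infty$. Every set of $N-k$ units contains one of them, so $\tau_k^+\to-\infty$. On $F$ the data are unchanged. A $k$-valid interval $I$ must therefore satisfy
$$
\pr(F\cap\{\inf I>-\infty\})\le\alpha
$$
under the original table. Likewise, a level-$\alpha$ test of $H(k)$ satisfies $\pr(F\cap\{\text{reject}\})\le\alpha$.

The same bounds hold for every image of $F$ under relabeling of units within strata. These relabelings act transitively on the assignments, so each assignment lies in a fraction $\rho_k$ of the images. Averaging gives $\rho_k\,\pr(\inf I>-\infty)\le\alpha$ and $\rho_k\,\pr(\text{reject})\le\alpha$. The argument also covers randomized procedures.
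\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Write $\rho=\rho_k$ and $m=k+1$. Since $\rho_0\ge1/2$, we have $m\ge2$. If $b=0$, then $\tau_{[k]}=0$ and $|S|\le kM$, so the interval always covers. Assume $b>0$.

\emph{Step 1: removing the exceptional units.} Form a second table by setting all outcomes of units $1,\dots,k$ to zero. Its weighted outcomes are bounded by $b$. Let $S^\circ,W^\circ,\widehat s^\circ,\sigma^\circ$ refer to this table under the same $\pi$. We have
$$
|S-S^\circ|\le kM,\qquad\widehat s\ge\widehat s^\circ-2\sqrt kM,\qquad|E(S^\circ)-N\tau_{[k]}|=k|\tau_{[k]}|\le kb .
$$
Put $C_1=C-(1+2z)m\ge 0$. Noncoverage means $|S-N\tau_{[k]}|>z\widehat s+CM$, and it implies
\begin{equation}\label{e:err}
|W^\circ|>z\widehat s^\circ+C_1M-kb .
\end{equation}

\emph{Step 2: conditioning on the extreme units.} Define the nonincreasing function
$$
G(y)=\pr(|W^\circ|>z\widehat s^\circ+yb).
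$$
Fix possible slots for units $1,\dots,m$. Starting from a uniform $\pi$, move these units to those slots by at most $m$ successive transpositions. This operation commutes with relabeling the other units within strata, so the result has the conditional law of $\pi$ given those slots.

At most $2m$ recorded entries change, each by at most $2b$. Thus $W^\circ$ changes by at most $4mb$, and $\widehat s^\circ$ by at most $4\sqrt{2m}\,b$. With $\gamma=(5+6z)m\ge k+4m+4z\sqrt{2m}$, it follows that
$$
\pr\{|W^\circ|>z\widehat s^\circ+(y-k)b\mid\text{slots of units }1,\dots,m\}\le G(y-\gamma).
$$
These slots determine whether $\mathcal H$ occurs. In \eqref{e:err}, use $M\ge0$ on $\mathcal H$ and $M\ge b$ outside it. By \eqref{e:hide} and the monotonicity of $G$,
\begin{equation}\label{e:mix}
\pr(\text{noncoverage})\le\rho\,G(-\gamma)+(1-\rho)\,G(C_1-\gamma).
\end{equation}

\emph{Step 3: two regimes.} Put $\varepsilon=b/\sigma^\circ\in(0,\infty]$, $A=21(1+z)m$ and $\varepsilon_0=\alpha/(4A)$. Since $\alpha\sqrt{\alpha-\rho}\le 2^{-3/2}$, the definition of $C$ gives
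\begin{equation}\label{e:C}
C_1-\gamma=C-(6+8z)m\ge\frac{84(1+z)m}{\alpha\sqrt{\alpha-\rho}}=\frac1{\varepsilon_0\sqrt{\alpha-\rho}} .
\end{equation}

If $\varepsilon\ge\varepsilon_0$, Chebyshev's inequality and \eqref{e:C} give $G(C_1-\gamma)\le\alpha-\rho$. Then \eqref{e:mix} is at most $\alpha$.

Suppose $\varepsilon<\varepsilon_0$. Lemma \ref{l:be} and \eqref{e:proper} give, for every real $y$,
$$
G(y)\le2\bP\{z+(y-10z-4)\varepsilon\}+(30+20z)\varepsilon .
$$
The function $2\bP$ is $0.8$-Lipschitz, and $0.8(\gamma+10z+4)+30+20z\le A$ because $m\ge2$. Hence
$$
G(-\gamma)\le\alpha+A\varepsilon,\qquad G(C_1-\gamma)\le2\bP(z+C_1\varepsilon)+A\varepsilon .
$$
By \eqref{e:C}, $C_1\varepsilon_0\ge\sqrt2$. The bound $\bP(z+u)\le e^{-u^2/2}\bP(z)$ for $u\ge0$ then gives $2\bP(z+C_1\varepsilon_0)\le\alpha/2$. Since $\bP$ is convex on $[0,\infty)$,
$$
2\bP(z+C_1\varepsilon)\le\alpha-\frac{\alpha\varepsilon}{2\varepsilon_0}=\alpha-2A\varepsilon .
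$$
Thus \eqref{e:mix} is at most $\alpha+A\varepsilon-2(1-\rho)A\varepsilon$, which is at most $\alpha$ because $\rho\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:asy}]
Condition \eqref{e:lind} says that $r_1=o(\sigma)$. It forces $N\to\infty$, because $\sigma\le Nr_1$. By \eqref{e:proper} and Lemma \ref{l:en}, $E(\widehat s)\ge\sigma-10r_1$ and $\var(\widehat s)\le32r_1^2$. Hence $\widehat s\ge\sigma\{1-o_p(1)\}$. Since $C$ is bounded and $M\le r_1$, we have $CM/\widehat s\to0$ in probability. Finally, $|\tau_i|\le r_1$ gives $\tau_k^+-\tau_k^-\le2kr_1/(N-k)=o(\sigma/N)$.
\end{proof}

The next proof works with the convex hull of the rejected assignments, a device familiar from Talagrand (1995). A related comparison of rejected assignments with one another, through tournaments, is used for binary outcomes by Sudijono, Dobriban and Tchetgen Tchetgen (2026).

\begin{proof}[Proof of Theorem \ref{t:lf}]
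The sublinear function $q$ is the support function of the nonempty compact convex set
$$
K=\{\bm\beta:\bm\beta\cdot\bm y\le q(\bm y)\text{ for all }\bm y\}.
$$
Fix a table in $H(k)$. Under a sign vector $\bm e$, the observed outcomes are $y_i(\bm e)=\mu_i+e_i\tau_i/2$, where $\mu_i=\{Y_i(1)+Y_i(0)\}/2$. Let $\mathcal R$ be the set of rejected sign vectors, which we may assume is nonempty.

We claim that the convex hull of $\mathcal R$ misses $K$. Otherwise, some probability vector $\nu$ on $\mathcal R$ has mean $\bm\beta\in K$. Every $\bm e\in\mathcal R$ satisfies $\bm e\cdot\bm y(\bm e)>q\{\bm y(\bm e)\}\ge\bm\beta\cdot\bm y(\bm e)$. Averaging over $\nu$ cancels the $\mu_i$ and gives
\begin{equation}\label{e:key}
0<\sum_{\bm e}\nu(\bm e)\,(\bm e-\bm\beta)\cdot\bm y(\bm e)=\frac12\sum_i(1-\beta_i^2)\tau_i .
\end{equation}
Now $|\bm\beta|_\infty\le1$, so $|\bm\beta|_2^2\le q(\bm\beta)\le\kappa|\bm\beta|_2+\lambda$. The condition on $k$ then implies $|\bm\beta|_2^2\le k$. Thus the weights $w_i=1-\beta_i^2$ lie in $[0,1]$ and sum to at least $N-k$. Let $c$ be the $(N-k)$th largest effect, so that $c\le\tau_k^+\le0$. Then
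$$
\sum_iw_i\tau_i\le\sum_i(\tau_i-c)_++c(N-k)=(N-k)\tau_k^+\le0,
$$
which contradicts \eqref{e:key}.

The two compact convex sets can therefore be strictly separated. That is, some $\bm y$ satisfies $\bm e\cdot\bm y>\max_{\bm\beta\in K}\bm\beta\cdot\bm y=q(\bm y)$ for all $\bm e\in\mathcal R$. The table $Y_i(1)=Y_i(0)=y_i$ has the required property. The two sizes are equal because $H(k)$ contains Fisher's null.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ney}]
Subtract $\tau_k^+$ from every $Y_i(1)$. The new table is in $H(k)$, and $\VN$ is unchanged. With $n=N/2$ and $\bm y=\bm Y^{\obs}$,
\begin{equation}\label{e:ss}
|\bm y-\bar y\bm1|_2^2=n(n-1)\VN+n\widehat\tau^2/2 .
\end{equation}
Hence $\widehat\tau>c\,\VN^{1/2}$ is equivalent to $\bm Z\cdot\bm y>\kappa|\bm y-\bar y\bm1|_2$, where $\kappa^2=nc^2/(n-1+c^2/2)\le c^2$. Apply Theorem \ref{t:lf} with $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:prac}]
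Multiplying \eqref{e:prac} by $N/2$ gives \eqref{e:q} with $q(\bm y)=z\sigma_y+\frac32\mathrm{range}(\bm y)$. This function is sublinear, with $\kappa=z\sqrt{N/(N-1)}$ and $\lambda=3$. Lemma \ref{l:bal} and Theorem \ref{t:lf} give the level of the test.

Apply this test at $\delta=\tau_k^+$, and its mirror image at $\delta=\tau_k^-$. With probability at least $1-2\alpha_z$, neither rejects. The confidence set then contains the point of $[\tau_k^-,\tau_k^+]$ nearest to $\widehat\tau$.

By \eqref{e:ss}, $\widehat V_\delta=\{(N-2)\VN+(\widehat\tau-\delta)^2\}/(N-1)$. Also, $R_\delta$ is 1-Lipschitz in $\delta$, and $R_{\widehat\tau}\le2M$. So $z\widehat V_\delta^{1/2}+3R_\delta/N$ is $\eta$-Lipschitz in $\delta$ and is at most $z\VN^{1/2}+6M/N$ at $\delta=\widehat\tau$. The last assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:pair}]
Let $Z_h$ be the fair sign that determines the assignment in pair $h$. Regard the pair as one unit with assignment $Z_h$ and observed outcome $Z_hD_h$. The effect of this unit is twice the average effect in the pair, and the left side of \eqref{e:q} is $\sum_hD_h$.

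For (a), apply Theorem \ref{t:lf} and Lemma \ref{l:rad} with $q(\bm y)=z|\bm y|_2+\frac32|\bm y|_\infty$.

For (b), the test is equivalent to $\sum_hD_h>\kappa|\bm D|_2$, where $\kappa^2=nc^2/(n-1+c^2)\le c^2$. Apply Theorem \ref{t:lf} and the inequality $\pr(\sum_i\epsilon_ia_i\ge\kappa|\bm a|_2)\le3.18\,\bP(\kappa)$ for $\bm a\ne0$ (Bentkus and Dzindzalieta, 2015).
\end{proof}

\section*{References}
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Aronow, P. M., Green, D. P. and Lee, D. K. K. (2014). Sharp bounds on the variance in randomized experiments. \emph{Ann. Statist.} 42, 850--871.

Bahadur, R. R. and Savage, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. \emph{Ann. Math. Statist.} 27, 1115--1122.

Bentkus, V. K. and Dzindzalieta, D. (2015). A tight Gaussian bound for weighted sums of Rademacher random variables. \emph{Bernoulli} 21, 1231--1237.

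Bobkov, S. G., G\"otze, F. and Houdr\'e, C. (2001). On Gaussian and Bernoulli covariance representations. \emph{Bernoulli} 7, 439--451.

Bretagnolle, J. and Massart, P. (1989). Hungarian constructions from the nonasymptotic viewpoint. \emph{Ann. Probab.} 17, 239--256.

Caughey, D., Dafoe, A., Li, X. and Miratrix, L. (2023). Randomisation inference beyond the sharp null: bounded null hypotheses and quantiles of individual treatment effects. \emph{J. R. Stat. Soc. B} 85, 1471--1491.

Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). \emph{Normal Approximation by Stein's Method}. Springer.

Cohen, P. L. and Fogarty, C. B. (2022). Gaussian prepivoting for finite population causal inference. \emph{J. R. Stat. Soc. B} 84, 295--320.

Dasgupta, T., Pillai, N. S. and Rubin, D. B. (2015). Causal inference from $2^K$ factorial designs by using potential outcomes. \emph{J. R. Stat. Soc. B} 77, 727--753.

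Diaconis, P. and Shahshahani, M. (1981). Generating a random permutation with random transpositions. \emph{Z. Wahrsch. Verw. Gebiete} 57, 159--179.

Ding, P. (2017). A paradox from randomization-based causal inference. \emph{Statist. Sci.} 32, 331--345. arXiv:1402.0142.

Ding, P. (2025). What randomization can and cannot guarantee. \emph{Observational Studies} 11.

Efron, B. (1969). Student's $t$-test under symmetry conditions. \emph{J. Amer. Statist. Assoc.} 64, 1278--1302.

Fisher, R. A. (1935). \emph{The Design of Experiments}. Oliver and Boyd.

Freidling, T. (2026). Randomization inference with concentration inequalities. arXiv:2609.18586.

He, E. (2026). How many observations does a confidence interval need? arXiv:2612.40279.

Imai, K. (2008). Variance identification and efficiency analysis in randomized experiments under the matched-pair design. \emph{Stat. Med.} 27, 4857--4873.

Joag-Dev, K. and Proschan, F. (1983). Negative association of random variables with applications. \emph{Ann. Statist.} 11, 286--295.

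Li, X. and Ding, P. (2016). Exact confidence intervals for the average causal effect on a binary outcome. \emph{Stat. Med.} 35, 957--960.

Li, X. and Ding, P. (2017). General forms of finite population central limit theorems with applications to causal inference. \emph{J. Amer. Statist. Assoc.} 112, 1759--1769.

Loh, W. W., Richardson, T. S. and Robins, J. M. (2017). An apparent paradox explained. \emph{Statist. Sci.} 32, 356--361.

Neyman, J. (1923). On the application of probability theory to agricultural experiments. Translated in \emph{Statist. Sci.} 5 (1990), 465--472.

Rigdon, J. and Hudgens, M. G. (2015). Randomization inference for treatment effects on a binary outcome. \emph{Stat. Med.} 34, 924--935.

Romano, J. P. and Wolf, M. (2000). Finite sample nonparametric inference and large sample efficiency. \emph{Ann. Statist.} 28, 756--778.

Sandoval, R. J., Balakrishnan, S., Feller, A., Jordan, M. I. and Waudby-Smith, I. (2026). On nonasymptotic confidence intervals for treatment effects in randomized experiments. arXiv:2601.11744.

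Shao, Q.-M. (2000). A comparison theorem on moment inequalities between negatively associated and independent random variables. \emph{J. Theoret. Probab.} 13, 343--356.

Sudijono, T., Dobriban, E. and Tchetgen Tchetgen, E. (2026). On the validity of Fisher randomization tests under the weak null. arXiv:2611.24821.

Talagrand, M. (1995). Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES} 81, 73--205.

Tian, P., Yang, F. and Ding, P. (2025). Stratified permutational Berry--Esseen bounds and their applications to statistics. arXiv:2503.13986.

Wolfowitz, J. (1950). Minimax estimates of the mean of a normal distribution with known variance. \emph{Ann. Math. Statist.} 21, 218--230.

Wu, J. and Ding, P. (2021). Randomization tests for weak null hypotheses in randomized experiments. \emph{J. Amer. Statist. Assoc.} 116, 1898--1913.

\end{document}
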